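# Quantized Transport of Cold Atoms with Arbitrary Interactions in Double Well Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the slow transport of atoms around a one-dimensional lattice is quantized for arbitrary density interactions, with no restriction on their range, their strength or the site occupation. For $N$ atoms on $L$ sites with tunneling $J$ and gap $\gamma\ll JN$, the transported number differs from an integer by at most a polynomial factor times $\exp[-(1-o(1))L\sqrt{\gamma/JN}]$. At fixed filling, a gap that closes as a large multiple of $J\ln^2L/L$ is therefore sufficient. Explicit examples show that this error law and this threshold are optimal up to constants. The gap can also be traded for an energy barrier for the center of mass, which allows nearly gapless neutral excitations. For bosons in a double well lattice we determine the transported number at every integer filling, in explicit ranges of the interaction.

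## I. INTRODUCTION

A slow periodic modulation of a one-dimensional insulator moves an integer number of particles per cycle [1]. Niu and Thouless argued that this survives interactions, provided that the gap stays open when the boundary condition is twisted and that the twist may be averaged over [2]. Qian, Gong and Zhang [3] simulated the effect for bosons with one or two atoms per double well. They found that the transported number equals the filling at weak repulsion, and is one or zero at strong repulsion. Their analytical theory covers the non-interacting and hard-core limits. Quantized pumping has since been observed with cold atoms [4], and theory and numerics indicate that it persists at finite repulsion if the cycle avoids the superfluid phase [5,6].

The strongest general theorems that we know remove the average over twists. They give quantization up to an error smaller than any power of the length, or exactly in infinite volume [7–9]. They rest on Lieb–Robinson bounds, and assume short-range interactions, finitely many states per site, and a gap independent of the length. The dependence on the twist and on the length has been studied for short-range systems [10,11], and the methods extend to power laws that decay fast enough [12]. Cold atoms often fall outside these assumptions. Bosonic occupations are unbounded, a cavity produces interactions of infinite range, and a Mott insulator may have gapless spin excitations. Pumps with long-range interactions or gapless spins have been studied numerically and perturbatively [13–15].

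In this paper we show that in one dimension none of the three assumptions is needed. Density interactions commute with the center of mass, which is moved only by tunneling. We estimate the probability that it tunnels the wrong way around the ring. The picture is Kohn's [16], and the winding number that appears is that of Resta's polarization [17]. The estimate adapts the weighted bounds of Agmon and of Combes and Thomas [18]. A related concentration bound for gapped systems with all-to-all interactions is given in Ref. [19]. What is new, to our knowledge, is the resulting quantization theorem and its optimal error.

Section II defines the system, and Sec. III states the results. Section IV proves the general theorems and their optimality. Section V treats the double well lattice, and Sec. VI concludes.

## II. COLD ATOMS IN A MODULATED RING LATTICE

Consider $N$ atoms on a ring of $L\ge4$ sites, with

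$$H(\lambda)=K+K^\dagger+V,\qquad K=-\sum_jJ_j(\lambda)\,a_{j+1}^\dagger a_j. \tag{1}$$

The parameter $\lambda\in[0,1]$ runs over one cycle, and $H$ is periodic and continuously differentiable in $\lambda$. On a ring the center of mass is a point of the unit circle,

$$x=\frac1L\sum_j j\,n_j \pmod 1 .$$

Let $\Pi_k$ project onto $x=k/L$. Apart from the finite dimension of the Hilbert space, the general theorems use only

$$K=\sum_k\Pi_{k+1}K\Pi_k,\qquad [V,\Pi_k]=0,\qquad \|K\|\le W. \tag{2}$$

If $|J_j|\le J$, one may take $W=JN$. The term $V(\lambda)$ can be any function of the occupation numbers, and its norm never enters. Equation (2) also holds for fermions, for atoms with internal states, and for atoms whose densities couple to any finite auxiliary system.

The double well lattice of Ref. [3] has $J_j=J_1=(J+\delta)/2$ for odd $j$, $J_j=J_2=(J-\delta)/2$ for even $j$, and

$$V=\sum_j\left[(-1)^{j+1}\Delta\,n_j+Un_j(n_j-1)\right]. \tag{3}$$

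We write $\eta=2N/L$ for the number of atoms per double well.

Let the ground state $\psi$, of energy $E$, be nondegenerate, with a gap of at least $\gamma$ in the $N$-atom sector throughout the cycle. A prime denotes $d/d\lambda$, and we fix the phase by $\langle\psi|\psi'\rangle=0$. Let $R$ be the inverse of $H-E$ on the complement of $\psi$. The length of the cycle is

$$\ell=\int_0^1h\,d\lambda,\qquad h=2\|K'\|+\|V'\| .$$

The current, averaged over the bonds, is $I=i(K^\dagger-K)/L$. If the cycle is run in a time $T$ starting from $\psi(0)$, the transported number is

$$Q(T)=\int_0^T\langle\Psi(t)|I|\Psi(t)\rangle\,dt ,$$

where $\Psi(t)$ solves the Schrödinger equation with $\lambda=t/T$. The adiabatic transported number is given by the standard first-order formula [1,2]

$$Q=\int_0^1 2\,\mathrm{Re}\,\langle\psi|I|\,iR\psi'\rangle\,d\lambda . \tag{4}$$

No twist average is taken. Below, $d(x,P)$ is the distance on the unit circle, and $A$ denotes absolute constants that may change from line to line.

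## III. QUANTIZED TRANSPORT

The basic result assumes that displacing the center of mass costs energy.

**Theorem 1.** Let $P(\lambda)$ be a real, continuously differentiable function with $P(1)-P(0)=C\in\mathbb Z$, and let $v=\int_0^1|P'|\,d\lambda$. Suppose that, for some $0\le r<1/2$ and $\Gamma\ge\gamma$,

$$\langle u|H-E|u\rangle\ge\Gamma\|u\|^2\quad\text{for all $u$ supported where } d(x,P)>r. \tag{5}$$

Choose $\alpha>0$ such that $\zeta=2\sqrt{W/\Gamma}\,\sinh(\alpha/2)<1$, and put

$$B=\frac1{1-\zeta},\qquad \epsilon^2=B^2e^{-\alpha[L(1-2r)-3]} .$$

Then

$$|Q-C|\le\left(\frac{16e^\alpha B^2W\ell}{\gamma^2}+Lv\right)\epsilon^2 . \tag{6}$$

If $H$ is twice continuously differentiable, then for every period $T$,

$$|Q(T)-C|\le\frac MT+2(2WT+Lv)\left(\epsilon^2+\frac{M^2}{T^2}\right), \tag{7}$$

where $M=2\max_\lambda\|H'\|/\gamma^2+\int_0^1\left(\|H''\|/\gamma^2+7\|H'\|^2/\gamma^3\right)d\lambda$.

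The exponent is set by the barrier $\Gamma$, while the gap appears only in the prefactor. Suppose that the filling, $\Gamma$ and $r$ are fixed, and that $\ell$ and $v$ grow polynomially in $L$. Then $Q-C\to0$ even for a gap as small as $e^{-o(\sqrt L)}$.

This matters when there are soft neutral modes. Attaching an auxiliary system can make $\gamma$ tiny without changing $\Gamma$. A density coupling of norm $g$ to that system lowers $\Gamma$ by at most $2g$.

A gap by itself always produces a barrier. Define

$$z=\langle\psi|e^{2\pi ix}|\psi\rangle,\qquad H_\theta=e^{i\theta/L}K+e^{-i\theta/L}K^\dagger+V,$$

where $\theta$ is the twist.

**Theorem 2.** Let $\gamma\le W$ and

$$\kappa=2L\,\mathrm{arsinh}\left(\tfrac12\sqrt{\gamma/W}\right).$$

If $\kappa$ exceeds an absolute constant, then $z$ never vanishes, and its winding number $C$ satisfies

$$|Q-C|\le\left(\frac W\gamma+L\right)\frac\ell\gamma\;e^{-\kappa+A\kappa^{1/3}} . \tag{8}$$

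Moreover, $H_\theta$ has a gap of at least $\gamma(1-14\pi^2/\kappa^2)$ for every $\theta$, and $C$ is the Chern number of its ground state on the $(\theta,\lambda)$ torus.

Both assumptions of Niu and Thouless thus follow from the gap at zero twist. At fixed filling, $\kappa\simeq\sqrt{2\gamma L/\eta J}$. If $\ell\le JL^p$, then $Q-C\to0$ as soon as $\gamma\ge A_p\,\eta J\ln^2L/L$, with $A_p$ depending only on $p$. Equation (7) also holds here, with $\gamma/2$ in place of $\gamma$ and $\epsilon^2\le e^{-\kappa+A\kappa^{1/3}}$. For a fixed gap, the real-time transport is therefore quantized for periods ranging from a power of $L$ to a stretched exponential.

These bounds cannot be improved for general interactions.

**Theorem 3.** Take a uniform, constant tunneling $J$.

(a) For $N=L/2$ and every $\gamma$ with $AJ/L\le\gamma\le J/A$, there is a cycle of density interactions with gap at least $\gamma$, length $\ell\le AJL^{3/2}$, and

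$$e^{-A\sqrt{\gamma L/J}}\le 1-Q\le\tfrac14 .$$

(b) For $N=1$ there are cycles with gap at least $\gamma$ and $1-Q=e^{-(1+o(1))\kappa}$, as $\gamma/J\to0$ and $\kappa\to\infty$.

Part (b) shows that the coefficient of $\kappa$ in Eq. (8) is sharp. Part (a) shows that the square-root law is attained at finite density.

The threshold is also optimal up to a constant. If $\gamma$ is a small multiple of $J\ln^2L/L$, then $1-Q\ge1/L$ in part (a). Repeating that loop at most $L$ times gives a cycle of polynomial length whose $Q$ is at least $1/4$ away from every integer.

We finally apply Theorem 2 to the double well lattice, with $U>0$ and integer $\eta$. Without tunneling, an atom passes from an odd to an even site at each of the resonances

$$\Delta_m=(2m+1-\eta)U,\qquad m=0,\dots,\eta-1 .$$

Away from them, each even site holds $n_e=\#\{m:\Delta_m<\Delta\}$ atoms and each odd site holds $n_o=\eta-n_e$. A site with $n$ atoms and potential $\phi=\pm\Delta$ has the susceptibility

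$$\chi=\frac{n+1}{\phi+2Un-\mu}+\frac{n}{\mu-\phi-2U(n-1)} ,$$

where the second term is absent for $n=0$. The first of our two sufficient conditions is

$$(J_1+J_2)^2\chi_o\chi_e<1 \tag{9}$$

for some chemical potential $\mu$ that makes all the denominators positive. The second is

$$e_{\eta+1}+e_{\eta-1}-2e_\eta>\left(\sqrt\eta+\sqrt{\eta+1}\right)^2\min(J_1,J_2), \tag{10}$$

where $e_n$ is the ground energy of $n$ atoms in one double well with tunneling $\max(J_1,J_2)$.

**Theorem 4.** Fix a loop with $J_1,J_2\ge0$. Let it consist of an arc with $J_1\ge J_2$ from $\Delta_a$ to $\Delta_b>\Delta_a$, and an arc with $J_2\ge J_1$ back. Suppose that the two junctions satisfy Eq. (9), and that every other point satisfies Eq. (9) or Eq. (10). Then there is a constant $c_0>0$ such that, for large $L$,

$$|Q-\nu|\le e^{-c_0\sqrt L},\qquad \nu=\#\{m:\Delta_a<\Delta_m<\Delta_b\}.$$

The square loop of Ref. [3], with sides $\delta=\pm J$ and $\Delta=\pm\Delta_0$, satisfies these hypotheses if

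$$\min\left(U,\min_m|\Delta_0-\Delta_m|\right)>(\eta+1)J\quad\text{or}\quad U\left[2\Delta_0-(2\eta-1)U\right]>(2\eta+1)J^2 . \tag{11}$$

The plateaus form a staircase. The transported number is $\eta$ for $(\eta-1)U<\Delta_0$, drops by two each time a pair of resonances leaves the loop, and ends at $\eta$ modulo 2.

For the parameters $\eta=2$ and $\Delta_0=10J$ of Ref. [3], Eq. (11) gives $Q\to2$ for $0.27J\le U<7J$ and $Q\to0$ for $U>13J$. This includes the simulated values $U=5J$ and $U=20J$, now on arbitrarily long filled rings.

## IV. A CENTER OF MASS THEORY

**Proof of Theorem 1.** We first derive a weighted estimate. Let

$$f=\alpha L\max\{d(x,P)-r,\,0\},\qquad F=e^f-1,$$

and denote their values on $\Pi_k$ by $f_k$ and $F_k$. Since $V$ commutes with $F$, every vector $u$ obeys

$$\langle Fu|H-E|Fu\rangle=\mathrm{Re}\,\langle F^2u|(H-E)u\rangle-\mathrm{Re}\sum_k(F_{k+1}-F_k)^2\langle\Pi_{k+1}u|K|\Pi_ku\rangle .$$

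Because $|f_{k+1}-f_k|\le\alpha$, we have $(F_{k+1}-F_k)^2\le4\sinh^2(\alpha/2)\,e^{f_k+f_{k+1}}$. The sum is therefore at most $\zeta^2\Gamma\|e^fu\|^2$ in modulus. The vector $Fu$ is supported where $d(x,P)>r$, so Eq. (5) gives

$$\Gamma\|Fu\|^2\le\|Fu\|\,\|e^f(H-E)u\|+\zeta^2\Gamma\|e^fu\|^2 .$$

Hence $\|Fu\|\le\|e^f(H-E)u\|/\Gamma+\zeta\|e^fu\|$. Together with $\|e^fu\|\le\|u\|+\|Fu\|$, this yields

$$\|e^fu\|\le B\left(\|u\|+\frac{\|e^f(H-E)u\|}{\Gamma}\right). \tag{12}$$

We apply Eq. (12) to $\psi$, $\psi'$ and $R\psi'$ in turn, using

$$(H-E)\psi'=-(H'-E')\psi,\qquad\|\psi'\|\le h/\gamma,\qquad\|e^f(H'-E')e^{-f}\|\le2e^\alpha h .$$

The result is

$$\|e^f\psi\|\le B,\qquad\|e^f\psi'\|\le\frac{3e^\alpha B^2h}{\gamma},\qquad\|e^fR\psi'\|\le\frac{4e^\alpha B^3h}{\gamma^2}.$$

Let $\Pi$ project onto the values of $x$ within $3/(2L)$ of the antipode $P+1/2$. There $e^{-f}\le\epsilon/B$, so

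$$\|\Pi\psi\|\le\epsilon,\qquad\|\Pi R\psi'\|\le4e^\alpha B^2\epsilon\,h/\gamma^2 . \tag{13}$$

Next we cut the circle at the antipode. Let $y(s)$ be the continuous function of period one that equals $s$ for $|s|\le(1-1/L)/2$ and is linear on the remaining interval. That interval has length $1/L$, and the slope there is $1-L$. Define the real position operator

$$Y=P+y(x-P).$$

It satisfies $Y(1)=Y(0)+C$. Almost everywhere $Y'=LP'\tilde\Pi$, with a projector $\tilde\Pi\le\Pi$.

The increments of $Y$ are $Y_{k+1}-Y_k=1/L-\omega_k$ with $0\le\omega_k\le1$, and $\omega_k$ vanishes unless $\Pi_k,\Pi_{k+1}\le\Pi$. Consequently

$$i[H,Y]=I-I_a,\qquad I_a=-i\sum_k\omega_k\Pi_{k+1}K\Pi_k+\mathrm{h.c.},$$

where $I_a=\Pi I_a\Pi$ and $\|I_a\|\le2W$. The operator $I_a$ is the current of the center of mass through the antipode.

Since $\langle\psi|\,i[H,Y]\,|iR\psi'\rangle=\langle\psi|Y|\psi'\rangle$, integrating $d\langle\psi|Y|\psi\rangle/d\lambda$ over the cycle gives the exact formula

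$$Q-C=\int_0^1\left[2\,\mathrm{Re}\,\langle\psi|I_a|\,iR\psi'\rangle-LP'\langle\psi|\tilde\Pi|\psi\rangle\right]d\lambda .$$

Inserting Eq. (13) proves Eq. (6).

For a finite period, integrating $d\langle\Psi|Y|\Psi\rangle/dt$ gives

$$Q(T)-C=\Big[\langle y(x-P)\rangle_\Psi\Big]_0^T+\int_0^T\langle I_a\rangle_\Psi\,dt-L\int_0^1P'\langle\tilde\Pi\rangle_\Psi\,d\lambda .$$

Theorem 3 of Ref. [20], for a simple eigenvalue, states that the projectors onto $\Psi(t)$ and $\psi(t/T)$ differ in norm by at most $M/T$. The range of $y$ has length less than one, so the first term is at most $M/T$. In the other two terms we use $\|\Pi\Psi\|^2\le2\epsilon^2+2M^2/T^2$. This proves Eq. (7). ∎

**Proof of Theorem 2.** We start from the twist of Lieb, Schultz and Mattis [21]. With $Z=e^{2\pi ix}$ we have $H_{\pm2\pi}=Z^{\pm1}HZ^{\mp1}$. Since $\kappa^2\le L^2\gamma/W$,

$$\|H_{2\pi}+H_{-2\pi}-2H\|\le8\pi^2W/L^2\le8\pi^2\gamma/\kappa^2 .$$

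The gap implies $\langle\psi|H_{\pm2\pi}|\psi\rangle\ge E+\gamma(1-|z|^2)$. Hence

$$1-|z|^2\le4\pi^2/\kappa^2,\qquad\langle\psi|H_{2\pi}|\psi\rangle\le E+8\pi^2\gamma/\kappa^2 . \tag{14}$$

Take $2\pi P$ to be a continuous argument of $z$. From $|z'|\le2h/\gamma$ we get $v\le\ell/\gamma$ for large $\kappa$. Moreover,

$$8\langle d(x,P)^2\rangle\le\langle1-\cos2\pi(x-P)\rangle=1-|z|\le4\pi^2/\kappa^2 .$$

With $r=\kappa^{-2/3}$, the ground-state probability of $d(x,P)>r$ is thus at most $5\kappa^{-2/3}$. Since $H-E\ge\gamma(1-|\psi\rangle\langle\psi|)$, Eq. (5) holds with $\Gamma=\gamma(1-5\kappa^{-2/3})$.

We apply Theorem 1 with this $\Gamma\ge\gamma/2$, using $\gamma/2$ as the gap bound, and choose $\zeta=1-1/\kappa$. Then $B=\kappa$ and $\alpha\le\kappa/L\le1$. Concavity of arsinh gives

$$\alpha L\ge\zeta\sqrt{\Gamma/\gamma}\;\kappa\ge\kappa-A\kappa^{1/3}.$$

Also $2r\alpha L\le2\kappa^{1/3}$. Absorbing the powers of $\kappa$ into the exponential gives Eq. (8).

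Now let $\theta=2\pi s$ with $0\le s\le1$. Linear interpolation of $e^{i\theta/L}$ gives

$$\|H_\theta-(1-s)H-sH_{2\pi}\|\le\pi^2W/L^2\le\pi^2\gamma/\kappa^2 .$$

Therefore

$$H_\theta\ge E-\pi^2\gamma/\kappa^2+\gamma(1-\hat\rho),\qquad\hat\rho=(1-s)|\psi\rangle\langle\psi|+s|Z\psi\rangle\langle Z\psi| .$$

The density matrix $\hat\rho$ has $\langle\psi|\hat\rho|\psi\rangle\ge|z|^2$, so its second eigenvalue is at most $1-|z|^2$. By Eq. (14), the second level of $H_\theta$ is at least $E+\gamma(1-5\pi^2/\kappa^2)$, while $\langle\psi|H_\theta|\psi\rangle\le E+9\pi^2\gamma/\kappa^2$. This proves the gap bound. Other values of $\theta$ follow by conjugation with $Z$.

The same two inequalities show that the ground state $\psi_\theta$ overlaps $\psi$. Choose its phase so that the overlap is positive. Then $Z\psi_0=(z/|z|)\psi_{2\pi}$. Thus $z/|z|$ is the transition function of the ground-state bundle across $\theta=2\pi$, and its winding number is the Chern number. ∎

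**Proof of Theorem 3.** We first solve a problem for one particle, using the resistor formula familiar from adiabatic Brownian ratchets [22]. We write $\asymp$ when a ratio is bounded above and below by absolute constants.

Take a ring with tunnelings $t_k>0$, in which neighboring values differ by at most a factor $\sqrt2$. Divide a circle into consecutive cells of lengths $w_k=t_k^{-1/2}$. Let $D=\sum_kw_k$, and let $s_k$ be the boundary between cells $k$ and $k+1$. On this circle put the moving probability density

$$\rho(s)\propto e^{-\beta\,\mathrm{dist}(s,D\lambda)},\qquad\beta w_k\le1,\qquad\beta D\ge1 .$$

Let $p_k$ be its mass in cell $k$, and set

$$\psi_k=\sqrt{p_k},\qquad V_k=\frac{t_k\psi_{k+1}+t_{k-1}\psi_{k-1}}{\psi_k}.$$

The positive vector $\psi$ is then the ground state, with energy zero. For real $\varphi_k$,

$$\langle\varphi\psi|H|\varphi\psi\rangle=\sum_k\sigma_k(\varphi_{k+1}-\varphi_k)^2,\qquad\sigma_k=t_k\psi_k\psi_{k+1}.$$

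By construction,

$$p_k\asymp p_{k+1}\asymp w_k\rho(s_k),\qquad\sigma_k\asymp\rho(s_k)/w_k . \tag{15}$$

For uniform $t_k=J$, all these ratios are $1+O(\beta/\sqrt J)$.

To bound the gap, subtract a constant so that $\varphi$ vanishes on the cell containing the peak of $\rho$. The mass between $s_k$ and the antipode of the peak is at most $\rho(s_k)/\beta$. Telescoping outward from the peak gives

$$\sum_kp_k\varphi_k^2\le\frac1\beta\sum_k\rho(s_k)\,|\varphi_{k+1}-\varphi_k|\left(|\varphi_k|+|\varphi_{k+1}|\right).$$

By Eq. (15) and the Cauchy–Schwarz inequality, the gap is at least $\beta^2/A$. For uniform tunneling it is at least $[1-O(\beta/\sqrt J)]\beta^2/4$.

To find $Q$, write $R\psi'=\vartheta\psi$ with $\vartheta_k$ real. The adiabatic bond currents are $j_k=2\sigma_k(\vartheta_{k+1}-\vartheta_k)$, so

$$p_k'=j_{k-1}-j_k,\qquad\sum_kj_k/\sigma_k=0 .$$

The first equation is also solved by $D\rho(s_k)$, whose integral over the cycle is one. Hence $j_k=D\rho(s_k)-q$, with $q$ independent of $k$. The second equation and Eq. (15) give $q\asymp D^2/\int\rho^{-1}ds$, and so

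$$1-Q=\int_0^1q\,d\lambda\asymp(\beta D)^2e^{-\beta D/2}. \tag{16}$$

For $N=1$ we have $t_k=W=J$ and $\beta D/2=(1+o(1))\kappa$, which proves (b).

For (a), allow only two families of configurations. The first has exactly one atom in every pair $(2j-1,2j)$, and the second has exactly one in every pair $(2j,2j+1)$. They share only the two states with a single sublattice filled. Within each family the atoms act as $N$ spins $1/2$, and the tunneling is $-2JS_x$.

The states of maximal total spin join into a ring of $2N=L$ states, labeled by $x$. Each half of this ring has

$$t_k=J\sqrt{(k+1)(N-k)},\qquad k=0,\dots,N-1,$$

so $D\asymp\sqrt{L/J}$. We use the potential $V_k$ above, as a function of $x$, with $\beta^2\le J$.

A sector of total spin $N/2-n$, with $n\ge1$, is invariant. Its tunnelings are $J\sqrt{(k+1-n)(N-k-n)}\le t_k-J$. Using $\psi$ as a positive test vector, the Perron–Frobenius bound places its lowest energy above

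$$\min_kJ(\psi_{k+1}+\psi_{k-1})/\psi_k\ge J/A .$$

The full gap is therefore at least $\beta^2/A$, and Eq. (16) with $\beta^2\asymp\gamma$ gives the stated bounds on $1-Q$.

Finally, $V_k\le AW$ and $|p_k'/p_k|\le\beta D$ give $\ell\le AJL^{3/2}$. The restriction on configurations can be replaced by a large finite penalty, because the gap and Eq. (4) converge as the penalty tends to infinity. ∎

## V. THE DOUBLE WELL LATTICE

To apply Theorem 2 we need a gap that is uniform in $L$. Conditions (9) and (10) are those of single-site and double well mean-field theory [23], the second in a simplified form. We turn them into gap bounds by the duplicate-variable method of classical statistical mechanics [24], whose quantum versions are developed in Ref. [25]. The two lemmas serve only as tools, and we prove them for completeness.

**Lemma 1.** Consider bosons on a finite connected graph with positive tunnelings, arbitrary site potentials and $U>0$. Let $E_0(N)$ and $E_1(N)$ be the two lowest levels with $N\ge1$ atoms. Then

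$$0<E_0(N+1)+E_0(N-1)-2E_0(N)\le E_1(N)-E_0(N). \tag{17}$$

If $H-\mu\hat N$ has a unique ground state, its imaginary-time-ordered correlations satisfy

$$\langle a_ja_k^\dagger a_p^\dagger a_q\rangle-\langle a_ja_k^\dagger\rangle\langle a_qa_p^\dagger\rangle\le\langle a_ja_p^\dagger\rangle\langle a_qa_k^\dagger\rangle, \tag{18}$$

where each operator carries its own time.

*Proof.* Take two copies $a,\tilde a$, with total Hamiltonian $H+\tilde H$. On each site put

$$b=(a+\tilde a)/\sqrt2,\qquad c=i(a-\tilde a)/\sqrt2 .$$

The one-body terms keep their form, $n+\tilde n=b^\dagger b+c^\dagger c$, and $n-\tilde n=i(c^\dagger b-b^\dagger c)$. In the $b,c$ number basis, the off-diagonal part of the interaction is $-\frac U2(b^{\dagger2}c^2+c^{\dagger2}b^2)$. All off-diagonal elements of $H+\tilde H$ are therefore nonpositive.

Fix the total atom number at $2N$. Exchange of the copies is the parity of the number of $c$ atoms. Each parity sector is connected, so its lowest state is unique and strictly positive. That state is an eigenvector of the conserved quantity $(\hat N-\tilde N)^2$.

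The even vector $(a_j^\dagger\tilde a_j^\dagger)^N|0\rangle=2^{-N}(b_j^{\dagger2}+c_j^{\dagger2})^N|0\rangle$ is nonnegative and has $\hat N=\tilde N$. It overlaps the lowest even state, which must then be $\psi_N\otimes\psi_N$. Comparison with the symmetrized product of $\psi_{N+1}$ and $\psi_{N-1}$ gives the first inequality in Eq. (17).

Applying $b_j^\dagger c_j+c_j^\dagger b_j=i(\tilde a_j^\dagger a_j-a_j^\dagger\tilde a_j)$ to $\psi_N\otimes\psi_N$ gives a nonzero, nonnegative odd vector with $|\hat N-\tilde N|=2$. The lowest odd energy is therefore $E_0(N+1)+E_0(N-1)$. The antisymmetrized product of the two lowest $N$-atom states is also odd, which gives the second inequality.

Finally, the ground state, the imaginary-time propagator and the operators $b^\dagger$ and $c$ all have nonnegative entries. Hence the time-ordered average $\langle b_k^\dagger b_p^\dagger c_jc_q\rangle$ is nonnegative. Expanded in $a$ and $\tilde a$, it equals one half of the right side of Eq. (18) minus one half of the left side. ∎

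**Lemma 2.** Each point satisfying Eq. (9) or Eq. (10) has a neighborhood on which the gap is bounded below by a positive constant independent of $L$.

*Proof.* Both conditions are open and eigenvalues are continuous, so we may assume $J_1,J_2>0$. Interpolate the Hamiltonian as

$$H^{(s)}=H^{(0)}-s\sum_{p,q}\Lambda_{pq}a_p^\dagger a_q,\qquad0\le s\le1 .$$

For Eq. (9), the symmetric matrix $\Lambda$ contains all the tunnelings. For Eq. (10), it contains only the weaker ones. Choose $\mu$ so that $H^{(0)}-\mu\hat N$ has a unique ground state with $\eta$ atoms per double well. In the second case this holds for $e_\eta-e_{\eta-1}<\mu<e_{\eta+1}-e_\eta$, because $e_n$ is convex by Lemma 1.

As long as the ground state of $H^{(s)}-\mu\hat N$ remains unique, define

$$G_{jk}(s)=\int_{-\infty}^\infty\langle a_j(\tau)a_k^\dagger(0)\rangle\,d\tau\ge0 ,$$

with time ordering understood. Its derivative is the integral of the left side of Eq. (18) against $\Lambda_{pq}$. Thus $dG/ds\le G\Lambda G$, entry by entry. If $\Lambda G(0)$ has spectral radius less than one, comparison with the solution of the corresponding equality gives

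$$G(s)\le G(0)\left[1-s\Lambda G(0)\right]^{-1}. \tag{19}$$

Suppose that uniqueness first failed at some $s_*\le1$. By Eq. (17), the lowest level with $N+1$ or $N-1$ atoms would reach the ground level there. The overlaps $\langle\psi_{N+1}|a_j^\dagger|\psi_N\rangle$ and $\langle\psi_{N-1}|a_j|\psi_N\rangle$ are strictly positive. So $G_{jj}$ would diverge as $s\to s_*$, contradicting Eq. (19). The ground state therefore still has $N$ atoms at $s=1$.

In the first case $G(0)$ is diagonal with entries $\chi_o,\chi_e$, and the spectral radius is $(J_1+J_2)\sqrt{\chi_o\chi_e}$. In the second case $G(0)$ is block diagonal in the double wells, and the spectral radius is at most

$$\|\Lambda\|\,\|G(0)\|\le\min(J_1,J_2)\left[\frac{\eta+1}{e_{\eta+1}-e_\eta-\mu}+\frac{\eta}{\mu-e_\eta+e_{\eta-1}}\right].$$

Requiring the minimum over $\mu$ to be less than one gives Eq. (10).

In both cases the spectral radius stays below one on an interval of $\mu$, of some length $\gamma$ independent of $L$, and on a neighborhood of the parameters. Hence $E_0(N+1)+E_0(N-1)-2E_0(N)\ge\gamma$. By Eq. (17), the gap is at least $\gamma$. ∎

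**Proof of Theorem 4.** By Lemma 2 and compactness, the gap is uniform along the loop. Since $W$ and $\ell$ are $O(L)$, Theorem 2 gives the error bound. It remains to compute the winding number $C$.

Condition (9) survives lowering either tunneling, and condition (10) survives lowering the weaker one. At each junction, insert an excursion along $J_1=J_2$ down to zero tunneling and back. Then scale $J_2$ to zero on the first half of the loop, and $J_1$ to zero on the second. The gap is uniform during this deformation, so for large $L$ Eq. (14) keeps $z$ nonzero and $C$ does not change.

On the deformed loop the ground state is a product over double wells with $\eta$ atoms each. Up to a constant phase on each half,

$$z=\langle e^{2\pi in_R/L}\rangle^{L/2},$$

where $n_R$ counts the atoms on the right site of one double well. For $L>2\eta$ the average stays in a fixed half plane. On each half of the loop, $n_R$ starts and ends with definite values and increases by $\nu$. The phase of $z$ thus advances by $\pi\nu$ twice, and $C=\nu$.

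For the square loop, the sides $\delta=\pm J$ satisfy Eq. (10) because $e_n$ is strictly convex. On the other two sides $J_1+J_2=J$, and the allowed interval of $\mu$ has half-width

$$m_0=\min\left(U,\min_m|\Delta_0-\Delta_m|\right).$$

At its center $\chi\le(2n+1)/m_0$ on each site, so $\sqrt{\chi_o\chi_e}\le(\eta+1)/m_0$. This gives the first condition in Eq. (11).

For the second, take $\mu=-\Delta_0+(2\eta-1)U$. The lower site then holds all $\eta$ atoms and has $\chi=(2\eta+1)/U$. The upper site has $\chi=1/[2\Delta_0-(2\eta-1)U]$, and Eq. (9) becomes the second condition in Eq. (11). ∎

## VI. CONCLUSION

We have shown that quantized transport in one dimension follows from localization of the center of mass, whatever the density interactions. A gap of order $J\ln^2L/L$ with a large enough prefactor suffices, and a much smaller gap is allowed when there is a barrier for the center of mass. The error law and the threshold are optimal in this generality. For the double well lattice, the plateaus found numerically in Ref. [3] extend to a staircase at every integer filling, within the explicit ranges of Eq. (11).

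Several questions remain open. The real-time bound needs a period that grows as a power of $L$. For short-range interactions the true error is expected to be exponential in $L$. The results concern a filled ring, and do not describe the edges of a finite cloud, the superfluid regime, or the windows around the resonances excluded by Eq. (11).
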